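\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact avalanche exponents for self-organized criticality in the quenched Kardar-Parisi-Zhang equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quenched Kardar-Parisi-Zhang (QKPZ) automaton with pinned ends and a slowly increasing force is solved below its critical slope, for a range of parameters that includes those of earlier simulations. With two-valued noise many sites reach threshold together. When they are toppled one at a time in a downhill scan, the motion maps exactly to last-passage percolation and the avalanche distribution has an explicit limit. The exponents of length, duration and size are $\tau_l=\tau_T=3$ and $\tau_s=7/3$; the measured values were $3.0$, $2.9$ and $2.5$. With continuous noise the same automaton has $\tau_l=3/2$ and $\tau_s=4/3$ on its facets.
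\end{abstract}

\maketitle

Self-organized criticality (SOC) appears in systems that are driven slowly and dissipate through their boundaries \cite{btw}. The number of topplings in a sandpile can be read as the height of an interface that moves through a random medium and is pinned at its ends \cite{map}. In this language one may add the Kardar-Parisi-Zhang nonlinearity and ask which critical state results.

Szab\'o, Alava and Kert\'esz \cite{sak} studied this question with a cellular automaton. For a negative nonlinearity they found a triangular interface, with facets like those known from periodic systems \cite{jkk}. Below a critical slope they measured the avalanche exponents $\tau_s=2.5\pm0.1$, $\tau_l=3.0\pm0.1$ and $\tau_T=2.9\pm0.2$, and saw no scaling relation among them. They related this state to the depinning of a tilted interface \cite{tkd}. Yet the standard solvable directed models have the very different values $\tau_l=3/2$ and $\tau_s=4/3$ \cite{dr,mz,asap}. To our knowledge no avalanche exponent of the automaton has been derived. Here we prove that it has both kinds of exponents, depending on whether its thresholds are degenerate.

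The automaton has integer heights $H_1,\dots,H_L$, with $H_0=H_{L+1}=0$, and slopes $u_i=H_{i+1}-H_i$. For a nonlinearity $\lambda=-4\beta<0$ and surface tension $\nu$, the local force of Ref.~\cite{sak} is
\begin{equation}
f_i=F+\eta_{i,H_i}-\theta(u_{i-1},u_i),\qquad \theta(u,v)=\nu(u-v)+\beta(u^2+v^2).
\end{equation}
We call $u_{i-1}$ and $u_i$ the incoming and outgoing slopes of site $i$. Each \emph{cell} $(i,h)$ carries an independent, identically distributed noise $\eta_{i,h}\in[-g,g]$. In one time step all sites with $f_i>0$ topple, $H_i\to H_i+1$. A site is \emph{stable} if $f_i\le0$ and \emph{marginal} if $f_i=0$. The force $F$ is raised until some site is marginal. One such site is then toppled, or \emph{triggered}, and the avalanche runs at fixed $F$. It has $s$ topplings, covers $l$ sites and lasts $T$ steps. The force rises again when no marginal site is left.

Fix an integer $k\ge1$, put $K=k+1$, and assume
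\begin{equation}
0<\nu-\beta(2k+1)<2g\le\nu. \label{par}
\end{equation}
The first inequality says that $K$ is below the critical slope $m_{cr}=2\nu/|\lambda|+1/2$ of Ref.~\cite{sak}. Define
\begin{equation}
\theta_0=\theta(k,k),\quad \theta_1=\theta(k,K)<\theta_0,\quad F_k=\theta_0-g,\quad F_k^*=\theta_1+g .
\end{equation}
Then $F_k<F_k^*<F_{k+1}$. We start from a flat interface at any force up to $F_k$ and study the \emph{period} $F_k\le F<F_{k+1}$. The simulated values $\nu=20$, $\lambda=-4$, $g=10$ satisfy (\ref{par}) for $1\le k\le9$, with $F_k=2k^2-10$ and $F_k^*=2k^2+2k-9$.

The simulations used $\eta=\pm g$ with equal probability. Many sites then become marginal at the same force, and Ref.~\cite{sak} does not say which is triggered. We use a \emph{downhill scan}. From the leftmost highest site, one pass visits the sites in turn down to the left boundary. A second pass does the same towards the right boundary. A site that is marginal when visited is triggered, and the pass resumes beyond the outermost site that toppled. Scans are repeated as long as marginal sites remain.

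There are two results. Below, $c$ and $C$ are positive constants, and $\asymp$ means that the ratio of the two sides lies between such constants. The \emph{shape} of an avalanche is its list of toppling numbers, read uphill with the trigger as origin.

(I) \emph{Let $\eta=\pm g$ with equal probability, and use the downhill scan. Let $N_L(\cdot)$ be the expected number of avalanches in the period with a given property, and $N_L^*(\cdot)$ the number of those at $F=F_k^*$. For every set $\mathcal E$ of shapes,}
\begin{equation}
\lim_{L\to\infty}\frac{N_L^*(\mathcal E)}{L^2}=\frac18\int_0^1\omega(\delta)P_\delta(\mathcal E)\,d\delta,\qquad
\omega(\delta)=\frac{2\delta(1-\delta)}{(1+\delta^2)^2}, \label{law}
\end{equation}
\emph{where $P_\delta$ is the law defined by Eq.~(\ref{queue}). The other avalanches obey}
\begin{equation}
\limsup_{L\to\infty}L^{-2}\,[N_L(s>S)-N_L^*(s>S)]\le Ce^{-cS}. \label{rest}
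\end{equation}
\emph{As $n,S\to\infty$, the upper and lower limits in $L$ satisfy}
\begin{equation}
\frac{N_L(l>n)}{L^2}\sim\frac1{6n^2},\qquad \frac{N_L(T>n)}{L^2}\asymp n^{-2},\qquad \frac{N_L(s>S)}{L^2}\asymp S^{-4/3}. \label{one}
\end{equation}

(II) \emph{Let $\eta$ have a density bounded above and away from zero on $[-g,g]$, so that there are no ties. Fix a closed interval $\mathcal J\subset(F_k,F_k^*)$ of positive length. Let $N_L$ count the avalanches with $F\in\mathcal J$ that are triggered at sites $i\le L/4$. Then $N_L(\mathcal E)/L$ converges to a finite measure, and}
\begin{equation}
\lim_{L\to\infty}\frac{N_L(l>n)}{L}\asymp n^{-1/2},\qquad \lim_{L\to\infty}\frac{N_L(s>S)}{L}\asymp S^{-1/3}. \label{two}
\end{equation}

The exponents are defined as usual by ${\rm Prob}(s>S)\asymp S^{1-\tau_s}$, and likewise for $l$ and $T$. Thus (I) gives $\tau_l=\tau_T=3$ and $\tau_s=7/3$, while (II) gives $\tau_l=3/2$ and $\tau_s=4/3$.

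We begin with the role of the critical slope. One has $\theta(u,v)-\theta(u,v-1)=\beta(2v-1)-\nu$ and $\theta(u,v)=\theta(-v,-u)$. Hence, for slopes in $[-K,K]$ with $K<m_{cr}$, the threshold increases strictly with $u$ and decreases strictly with $v$. Throughout the period $\theta(K,v)\ge2\beta K^2>F+g$. A site with incoming slope $K$ therefore never topples, nor does one with outgoing slope $-K$. So the slopes remain in $[-K,K]$, and only $O(L^2)$ cells are ever visited. All profiles below have slopes in this range.

If a stable profile lies above $H$, then $H$ is stable wherever the two touch. Relaxation therefore ends in the \emph{least stable profile} above its starting point. This is the familiar no-passing, or Abelian, property \cite{mid}. Earlier triggers act on sites that would be unstable at the present force. Hence, on reaching a new value of $F$, the interface is the least stable profile above the flat one.

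Next we find the shape of the interface. For $-k\le u<k$ and $v>u$,
\begin{equation}
\theta(u,v)\le\beta(2k^2-2k+1)-\nu<\theta_0-2g\le F-g, \label{up}
\end{equation}
so such a site is unstable whatever its noise. Together with the mirror statement, this shows that the slope of a stable profile can increase only from $k$ to $K$ or from $-K$ to $-k$. The profile thus consists of a \emph{left facet} with slopes $k$ and $K$, a \emph{cap} with non-increasing slopes $|u|<k$, and a \emph{right facet}. The cap may be a single site.

Call a cell \emph{weak} if $F+\eta>\theta_0$ and \emph{strong} if $F+\eta\le\theta_1$. Let $q$ and $p$ be the respective probabilities. Put $R=C\ln L$, and consider the accessible cells along lattice lines of integer slope $|u|\le K$. We may assume that all runs of equal $\eta$ in case (I), and all runs of non-weak cells for $F\in\mathcal J$ in case (II), are shorter than $R$. For large $C$ the opposite event has probability $O(L^{-3})$ and does not affect the counts. A constant slope $|u|<k$ is unstable on any cell with $F+\eta\ge\theta_0$, so the cap has length $O(R)$.

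Let \emph{row} $b$ consist of the cells $(i,ki+b)$. A left facet is specified by its \emph{kinks}, the columns $0=e_0<e_1<\cdots$ at which it enters the rows. It is stable exactly when every cell entered with slope $k$ is non-weak, and is strong if it is left with slope $K$. For $q>0$, let $E_b(e)$ be the column of the last strong cell of row $b$ between column $e$ and the next weak cell, with $E_b(e)=e$ if there is none. Stability requires $e_{b+1}\le E_b(e_b)+1$, and $E_b$ is non-decreasing. The lowest stable facet $\gamma_F$ on the half-line is therefore given by
\begin{equation}
e_{b+1}=E_b(e_b)+1. \label{ren}
\end{equation}
The rows are independent, so this is a renewal process. It is an elementary instance of the structure of extremal paths in oriented percolation \cite{op}. Its steps equal $n+1\ge2$ with probability $(1-q)^{n-1}pq/(p+q)$, and $1$ otherwise. The mean slope is thus
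\begin{equation}
m(F)=k+\frac{q(p+q)}{p+q(p+q)}. \label{slope}
\end{equation}

The least stable profile lies below $\gamma_F$. Conversely, its left facet lies above $\gamma_F$ up to its last kink, which is within $O(R)$ of the cap. The two therefore coincide up to that kink, and the same holds on the right. By the law of large numbers the interface is a triangle of slope $m(F)$ with its cap at $L/2+o(L)$. For $\eta=\pm g$ the slope is a staircase: it jumps from $k$ to $k+\frac12$ at $F_k$, and on to $K$ at $F_k^*$.

We now prove (I), starting at $F=F_k^*$. Here cells with $\eta=-g$ are strong and the others are weak. Place $K-u_{i-1}$ particles on site $i$, so that a toppling moves one particle from $i$ to $i+1$. Number them from the left. When particle $y$ is the foremost on site $i$, the height there is $Ki-y$. Each particle thus meets the cells of its own line of slope $K$.

A left facet is stable exactly when every particle is alone and on a strong cell. A particle is marginal exactly when the next site is empty. An empty site, or a single particle on a strong cell, is stable whatever lies to its right, so activity never spreads to the left along the facet. The least stable profile after a trigger is given by a \emph{pushing rule}. The triggered particle goes to the next strong cell of its line. Each later particle that is reached or passed then goes to the first strong cell of its own line beyond its predecessor. This resembles the asymmetric avalanche process \cite{asap} and totally asymmetric activated random walks \cite{arw}.

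Suppose for the moment that the facet fills the half-line. In a downhill pass the site ahead of a particle has just been emptied, so every particle is triggered exactly once. The positions after $t\ge0$ scans obey
\begin{equation}
x_y(t)=\max\{x_y(t-1),\,x_{y-1}(t)\}+w_{yt},\qquad x_0(t)=x_y(-1)=0. \label{lpp}
\end{equation}
Here $w_{yt}$ is the distance to the next strong cell. It involves only cells not used in the earlier steps of the recursion, so the $w_{yt}$ are independent, with ${\rm Prob}(w=n)=2^{-n}$ for $n\ge1$. Equation (\ref{lpp}) is geometric last-passage percolation \cite{joh}, whose connection with pushing particles is well known \cite{dw}.

We use two known facts about it (Ref.~\cite{grs}, Secs.~2.2 and 3.1 and Theorem 3.1). First, almost surely,
\begin{equation}
x_y(t)=2\bigl(y+t+\sqrt{2yt}\,\bigr)+o(y+t) \label{shape}
\end{equation}
uniformly in the direction. Second, if $y,t\to\infty$ with $t/y\to r^2\in(0,\infty)$, the successive gaps ahead of particle $y$ converge in law to independent geometric variables of mean $2+\sqrt2\,r$. The sites ahead are then occupied independently, with density
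\begin{equation}
\rho=\frac{1-\delta}2,\qquad \delta=\frac r{r+\sqrt2}.
\end{equation}

The cap does not disturb this picture. Fix a small $\epsilon>0$, let $X=\lfloor(\frac12-\epsilon)L\rfloor$, and let $\gamma^t_X$ be the half-line height at column $X$ after $t$ scans. By (\ref{shape}), with probability tending to one, $\gamma^t_X$, $\gamma^{t+1}_X$ and their counterparts at the mirror column differ by $o(L)$, uniformly in $t$. We claim that the system then follows the half-line dynamics on $[0,X]$ and on its mirror image, and that the cap stays at least $\epsilon L/2$ away from both.

This is true initially. Suppose it holds up to some trigger in scan $t+1$. Only a trigger in $[1,X]$ can alter the profile there. For such a trigger, apply the pushing rule on $[0,X]$ and continue with slope $K$. This profile is stable and bounds the outcome from above. The new height at $X$ thus lies between $\gamma^t_X$ and $\gamma^{t+1}_X$, and similarly on the right.

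The two heights agree up to $o(L)$, and the facet slopes have magnitude between $k$ and $K\le2k$. So the new cap is at least $2\epsilon L/3-o(L)$ from both columns, and between them. The new profile is therefore a stable facet on $[0,X+1]$ and cannot be lower than the pushing rule prescribes. Finally, runs of occupied sites are shorter than $R$. Each pass thus meets an empty site shortly beyond $X$, and from there on it triggers every particle. This proves the claim.

Each pair $(y,t)$ with $x_y(t)\le X$ gives one avalanche. By (\ref{shape}), the number of pairs with $\sqrt{t/y}\in dr$ is asymptotically
\begin{equation}
\frac{X^2\,r\,dr}{4(1+\sqrt2\,r+r^2)^2}=\frac{X^2}4\,\omega(\delta)\,d\delta . \label{count}
\end{equation}
The central strip contains $O(\epsilon L^2)$ cells, and hence at most that many triggers. Add the two facets and let $\epsilon\to0$. This gives (\ref{law}) for each finite shape and for the total number. Here $P_\delta$ is the law of an avalanche when, at the start of the scan, the sites ahead of the trigger were occupied independently with density $\rho$. We shall see that such an avalanche is finite, so (\ref{law}) holds for all $\mathcal E$.

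To find $P_\delta$, put the trigger at site $0$. Let $o_i$ be the occupation of site $i\ge1$ at the start of the scan and $o_i'$ that just before the avalanche. Let $J_i$ count the particles that have meanwhile crossed from $i$ to $i+1$. The original occupant of a site has left it. One of the newcomers stays exactly when the last of them finds a strong cell. The same rule governs the number $j_i$ of topplings at $i$ in the avalanche itself. Hence, with $J_0=0$ and $j_0=1$,
\begin{equation}
o_i'=\sigma_i\,\mathbf 1\{J_{i-1}>0\},\qquad J_i=J_{i-1}+o_i-o_i',\qquad j_i=j_{i-1}+o_i'-\sigma_i', \label{queue}
\end{equation}
until $j_i$ reaches zero, where it stays. The indicators $\sigma_i$ and $\sigma_i'$ refer to cells of column $i$ on different lines, neither inspected before this scan. They are therefore independent fair coins, independent of the $o_i$. The length $l$ is the number of positive $j_i$, and $s=\sum_ij_i$.

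Since $o_1'=0$, the avalanche survives site $1$ with probability $1/2$. After that $j_{n+1}=1+h_2(n)-h_3(n)$, where
\begin{equation}
h_3(n)=\sum_{i=2}^{n+1}\sigma_i',\qquad h_2(n)=\min\{h_2(n-1)+\sigma_{n+1},\,a(n)\},\qquad a(n)=\sum_{i=1}^no_i,
\end{equation}
and $h_2(0)=0$. The path $h_2$ counts the departures from a queue.

Following Pitman \cite{pit}, add the path $h_1(n)=a(n)+\sum_{i=2}^{n+1}\sigma_i-h_2(n)$. The $2n$ variables $o_1,\dots,o_n$, $\sigma_2,\dots,\sigma_{n+1}$ are in bijection with the pairs of paths $h_1\ge h_2$ with steps $0$ or $1$, together with an integer $\kappa=a(n)\in[h_2(n),h_1(n)]$. Indeed, $h_1-a$ counts the unused services, and it is recovered as
\[
(h_1-a)(n')=\min\Bigl\{h_1(n)-\kappa,\ \min_{n'\le n''\le n}(h_1-h_2)(n'')\Bigr\}.
\]
The avalanche survives as long as $h_1\ge h_2\ge h_3$. Put $z=(h_1(n)+2,\,h_2(n)+1,\,h_3(n))$ and $\Delta(z)=\prod_{i<i'}(z_i-z_{i'})$. The number of such ordered triples with given endpoints is the vicious-walker count \cite{gov}
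\begin{equation}
W_n(z)=\frac{\Delta(z)}{(n+1)(n+2)^2}\prod_{i=1}^3\binom{n+2}{z_i}.
\end{equation}
For given $\kappa$, each triple has probability $4^{-n}\rho^\kappa(1-\rho)^{n-\kappa}$. Write $\mathcal P=\int_0^1\omega(\delta)P_\delta\,d\delta$, and let $M_\mu(n)$ be the integral of $j_{n+1}^{\,\mu}$ over the event $l>n+1$ under $\mathcal P$. We obtain the exact formula
\begin{equation}
M_\mu(n)=\frac1{2\cdot8^n}\sum_{z_1>z_2>z_3\ge0}(z_2-z_3)^\mu\,W_n(z)\sum_{\kappa=z_2-1}^{z_1-2}B_n(\kappa), \label{exact}
\end{equation}
where $B_n(\kappa)=\int_0^1\omega(\delta)(1-\delta)^\kappa(1+\delta)^{n-\kappa}\,d\delta$.

For large $n$ put $z_i=(n+\sqrt n\,\xi_i)/2$, $\kappa=(n+\sqrt n\,\xi)/2$ and $\delta=\alpha/\sqrt n$. Let $\phi$ be the standard normal density and $\bar\Phi(\xi)=\int_\xi^\infty\phi$. Then
\[
nB_n\to2\psi(\xi),\qquad \psi(\xi)=\int_0^\infty\alpha\,e^{-\alpha\xi-\alpha^2/2}\,d\alpha=1-\frac{\xi\,\bar\Phi(\xi)}{\phi(\xi)} .
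\]
The passage to the limit in (\ref{exact}) is dominated. From $\omega\le2\delta$ and $\ln(1+x)\le x-0.3x^2$ on $(-1,1]$, we get $nB_n\le C$ for $\xi\ge0$ and $nB_n\le Ce^{0.9\xi^2}$ for $\xi<0$. In the latter case $\xi_3<\xi_2\le\xi+2/\sqrt n$, so that $0.9\xi^2\le0.45(\xi_2^2+\xi_3^2)+C$. Each binomial coefficient is at most $C2^nn^{-1/2}e^{-0.49\xi_i^2}$. Hence
\begin{equation}
M_\mu(n)\sim\frac{4I_\mu}{n^2}\Bigl(\frac{\sqrt n}2\Bigr)^{\mu},\qquad
I_\mu=\int_{\xi_1>\xi>\xi_2>\xi_3}(\xi_2-\xi_3)^\mu\,\Delta(\xi_1,\xi_2,\xi_3)\,\psi(\xi)\,d\xi\prod_{i=1}^3\phi(\xi_i)\,d\xi_i, \label{mom}
\end{equation}
with $0<I_\mu<\infty$.

For $\mu=0$, integration over the three $\xi_i$ leaves $\psi\,[(2\xi\phi+\bar\Phi)Q+\phi^3]$, where $Q(\xi)=\int_{-\infty}^\xi\phi^2$. The coefficient of $Q$ is the derivative of $-\bar\Phi^2/\phi-(\xi+\frac23\xi^3)\bar\Phi+\frac13(1+2\xi^2)\phi$. Integrating by parts,
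\begin{equation}
I_0=\int\bar\Phi^2\phi\,d\xi+\frac23\int\bigl[\xi^3\bar\Phi+(1-\xi^2)\phi\bigr]\phi^2\,d\xi=\frac13 ,
\end{equation}
because the two terms of the last integral equal $\mp\frac23\int\phi^3$. Thus $\mathcal P(l>n)\sim4/(3n^2)$. With the factor $1/8$ in (\ref{law}), this is the first law in (\ref{one}).

The size follows from $M_1(n)\asymp n^{-3/2}$ and $M_2(n)\asymp n^{-1}$. By Minkowski's inequality, $\sum_{i<2n}j_i$ has second moment at most $Cn$ under $\mathcal P$. Therefore
\[
\mathcal P(s>S)\le\mathcal P(l>2n)+Cn/S^2,
\]
which is $O(S^{-4/3})$ for $n\asymp S^{2/3}$. For the lower bound let $V=\sum_{n\le i<2n}j_i$. Its first moment is at least $cn^{-1/2}$, and it vanishes unless $l>n$. Values $V\le\epsilon n^{3/2}$ thus contribute at most $C\epsilon n^{-1/2}$ to that moment. For small $\epsilon$ the Cauchy-Schwarz inequality gives $\mathcal P(V>\epsilon n^{3/2})\ge cn^{-2}$. Since $s\ge V$, we conclude that $\mathcal P(s>S)\asymp S^{-4/3}$.

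The duration of any of these avalanches that stays within the facet satisfies
\begin{equation}
l\le T\le3l. \label{dur}
\end{equation}
The first inequality holds because activity spreads only to the right, by at most one site per step. For the second, label cells by column and row as $[i,b]$, and count those below the initial interface as toppled. A cell $[i,b]$ other than the trigger can topple only after $[i-1,b]$ has done so or, if it is weak, after $[i-1,b-1]$. By (\ref{up}) and the definition of a weak cell, it is certainly unstable once $[i,b-1]$ and $[i+1,b-1]$ have also toppled. These last two lie below the final facet.

All four cells have a smaller value of $i+2b$. Take the trigger as $[0,0]$, so that the cells of the avalanche have $0\le b\le i<l$. By induction, $[i,b]$ has toppled by step $i+2b+1$. This proves (\ref{dur}).

It remains to bound the other avalanches of the period. Call a cell \emph{exceptional} if, at some moment between avalanches, the interface occupies it within $3R$ columns of the cap. Let $(i,h)$ be exceptional. Whenever another cell of height $h$ is later found near the cap, the maximal height is $h+O(R)$ while $H_i\ge h$. So $i$ is still within $O(R)$ of the cap. Each height therefore has $O(R)$ exceptional cells, and together they trigger $O(L\ln L)$ avalanches.

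No other cell is marginal unless $F=F_k$ or $F_k^*$. Indeed, between these forces the facets are strictly stable, and above $F_k^*$ the slope $k$ survives only within $R+1$ columns of the cap.

At $F=F_k$, facet sites with $\eta=-g$ are strictly stable. With $\eta=+g$, the slopes $(k,k)$ are marginal and $(k,K)$ are unstable. Suppose the scan triggers a non-exceptional cell $[i,b]$ of the left facet, and let $e$ be the next kink to its right. If the preceding avalanche of the pass came within $3R$ of $i$, it left a kink at its leftmost site. So the sites between $i$ and $\min\{e,i+3R\}$ were visited in the present configuration. Their cells must have $\eta=-g$, and hence $e-i\le R$.

Now raise the profile past the cells of row $b$ up to column $e-1$, starting at the left end of the run of $+g$ cells that contains $i$. If the following kink is at $e+1$ and $[e,b+1]$ has $\eta=+g$, raise it also past the run of $+g$ cells of row $b+1$ that ends there. Continue likewise with $[e+1,b+2]$, and so on, always keeping the kinks strictly ordered. This ends within $2R$ columns to the right of $i$, and the result is stable. It therefore bounds the avalanche.

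For given $e$, the cells involved number at most $e-i$ plus a sum of geometrically many geometric run lengths. The value $e$ itself requires $e-i-1$ cells with $\eta=-g$. Summing over $e$, a given cell triggers an avalanche larger than $S$ with probability at most $Ce^{-cS}$. A sum over the $O(L^2)$ cells gives (\ref{rest}). Since $l,T\le s$, this completes the proof of (I).

We turn to continuous noise. The interface is now always the least stable profile. Its facet slopes lie between $k$ and $2k$ in magnitude, so its cap lies beyond $L/3-O(R)$. The triggers counted in (II) are thus those of $\gamma_F$, and avalanches of bounded length are jumps of $\gamma_F$. A jump occurs when a cell of some row $b$, occupied with slopes $(k,k)$ or $(k,K)$, reaches $F+\eta=\theta_0$ or $\theta_1$ respectively. The kink $e_{b+1}$ then moves left by some distance $d\ge1$.

To obtain the expected number of such events per unit force, integrate over the noise of the triggering cell. The result is a sum over its position $i-e_b\ge1$ and over the two thresholds. Each term is the noise density at the threshold times the probability that the other cells of the row give the required slopes. As $e_b$ depends only on lower rows, this rate is the same for every row. It is bounded above and below on $\mathcal J$. All cells between $e_b$ and $e_{b+1}$ must be non-weak, so $i-e_b$ and $d$ have exponential tails. There are $[m(F)-k]L/4+o(L)$ rows with $e_b\le L/4$. Hence $N_L/L$ converges to an integral of these rates over $\mathcal J$.

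Let $D_t$ be the distance between the old and new positions of the kink $e_{b+1+t}$. Then $D_0=d$ and $s=\sum_tD_t$. The higher rows are independent of the trigger, and both facets obey (\ref{ren}) in them. So $D_t$ is a non-negative martingale, absorbed at zero, whose increments have uniformly exponential tails. When $D_t>0$ their conditional variance is at least $pq^2$. Indeed, $D$ changes if the left kink is followed by a strong and then a weak cell, and the right kink by a weak one.

Let $t_0$ be the absorption time. The length $l$ lies between $t_0$ and $d$ plus the sum of $t_0$ renewal steps. Up to exponentially small terms, it is therefore enough to estimate the tail of $t_0$ in place of that of $l$.

Take $Y$ large and $d<Y$, and stop at the first time $t_*$ with $D=0$ or $D\ge Y$. Optional stopping, applied first to bounded times, gives
\[
c\langle t_*\rangle\le\langle D_{t_*}^2\rangle\le2Yd+Ce^{-cY}\langle t_*\rangle,\qquad
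d=\langle D_{t_*}\rangle\le2Y\,{\rm Prob}(D_{t_*}\ge Y)+Ce^{-cY}\langle t_*\rangle .
\]
The exponential terms bound the contribution of a last step longer than $Y$. It follows that $\langle t_*\rangle\le CYd$ and that $d/(4Y)\le{\rm Prob}(D_{t_*}\ge Y)\le d/Y$. Consequently, for every $d$,
\[
{\rm Prob}(t_0>n)\le\frac dY+\frac{CYd}n,\qquad {\rm Prob}(s>S)\le\frac dY+\frac{CY^2d}S .
\]
Conversely, once $D\ge Y$, Kolmogorov's inequality keeps it above $Y/2$ for $cY^2$ steps with probability at least $1/2$. Choosing $Y\asymp n^{1/2}$ or $Y\asymp S^{1/3}$ and averaging over $d$ proves (\ref{two}).

Several observations of Ref.~\cite{sak} can be compared with (I). Since $\int_0^1\omega=1-\pi/4$, there are $(4-\pi)L^2/32$ avalanches at $F_k^*$ to leading order. They sweep the area $L^2/8$, so their mean size is $4/(4-\pi)$, independent of $L$. By (\ref{count}) the density of their starting points grows linearly with the distance from the boundary. The largest of them occur at half-integer slope, where the facet is roughest. These three features were all seen in the simulations. The exponents $\tau_l$ and $\tau_T$ lie within the quoted errors, and $7/3$ lies within two error bars of the measured $\tau_s$.

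There is also a simple heuristic reading of (\ref{one}). At density deficit $\delta$ the longest avalanches have length $\delta^{-2}$. A fraction of order $n^{-1/2}$ of the area is swept at $\delta<n^{-1/2}$, in pieces of size $n^{3/2}$, and this gives $L^2n^{-2}$ avalanches. The large exponents thus come from averaging over the distance to criticality, a mechanism known from other swept systems \cite{sor}.

The scope of (I) should be stated plainly. It is exact for the downhill scan. The simulations also showed long avalanches on smooth facets, which by (\ref{rest}) are exponentially rare under this scan, so they presumably broke ties differently. We have not proved (I) for other rules, such as a uniformly random choice among the marginal sites. Result (II) needs no such rule. Neither result covers slopes above $m_{cr}$, where the no-passing property is lost.

To summarize, the pinned QKPZ automaton is exactly solvable in the range (\ref{par}). Its facets are renewal paths with the slope (\ref{slope}). Continuous noise keeps them critical and gives the tilted-interface exponents $3/2$ and $4/3$, which confirms the connection proposed in Ref.~\cite{sak}. Two-valued noise, driven by the downhill scan, carries them through a range of subcritical slopes at a single force. This gives the explicit law (\ref{law}), with $\tau_l=\tau_T=3$ and $\tau_s=7/3$. In both cases the usual scaling relation holds, $\tau_l-1=\frac32(\tau_s-1)$.

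\end{document}
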